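\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\numberwithin{equation}{section}

\title{Reflection Positivity at a Single Temperature:\\ Majoranas and Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
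\maketitle

\begin{abstract}
Jaffe and Janssens showed that a Gibbs state is reflection positive at all temperatures exactly when the matrix of couplings across the reflection plane is positive semidefinite. We prove that a single temperature, however low, already forces this condition on long lattices. The result covers nearest-neighbor bonds of full rank, for Majorana chains and for spin systems with any finite cross-section, and the Heisenberg models of any spin with three nonzero couplings. We also prove a version for arbitrary couplings on finite lattices. Examples show that the length and a hypothesis on the bond are both needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Lambda=\Lambda_-\sqcup\Lambda_+$ be a finite set whose halves are exchanged by a reflection $\vartheta$. Let $\A$ be the algebra of Majoranas or of spins on $\Lambda$, with subalgebras $\A_\pm$ and normalized trace $\Tr$. The reflection acts by an anti-linear $*$-automorphism $\Theta$ of order two. For homogeneous $A,B\in\A_+$ one has the twisted product
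\[
\Theta(A)\circ B=\zeta^{|A||B|}\,\Theta(A)B\,,\qquad \zeta=\pm i\,,
\]
where the degree $|A|\in\{0,1\}$ is the parity of the number of Majoranas. Spins have degree $0$. A functional $\omega$ is \emph{reflection positive} if $\omega(\Theta(A)\circ A)\geq0$ for all $A\in\A_+$.

Every even, reflection-invariant Hamiltonian can be written as
\begin{equation}\label{eq:H}
H=\Theta(H_+)+H_0+H_+\,,\qquad -H_0=\sum_{b,c=1}^m J^0_{bc}\,\Theta(B_b)\circ B_c\,.
\end{equation}
Here $H_+\in\A_+$ is even, and the $B_b\in\A_+$ are linearly independent, hermitian, homogeneous and traceless. The hermitian matrix $J^0$ of \emph{couplings across the reflection plane} connects only operators of equal degree. The Boltzmann and Gibbs functionals are
\[
\omega_{\beta H}(X)=\Tr(Xe^{-\beta H})\,,\qquad \rho_{\beta H}=\omega_{\beta H}/\Tr(e^{-\beta H})\,.
\]
The main theorem of \cite{JJ16} states that they are reflection positive for all $\beta>0$ if and only if $J^0\geq0$.

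The necessity in that theorem comes from a derivative at $\beta=0$. It gives no information at low temperature, which is where one uses reflection positivity to prove phase transitions. On a fixed lattice, reflection positivity can indeed hold at a given temperature although $J^0$ is indefinite; see \S\ref{sec:sharp}. We show that this possibility disappears when the lattice is long.

Consider $\Lambda^N=\{1-N,\dots,N\}\times G$, where the cross-section $G$ is a finite set and $\vartheta(j,g)=(1-j,g)$. We call $\{j\}\times G$ a \emph{layer} and $\Z\times\{g\}$ a \emph{row}. Let
\begin{equation}\label{eq:layered}
H^N=\sum_{j=1-N}^{N}V_j+\sum_{j=1-N}^{N-1}\ \sum_{g\in G}h_{(j,g),(j+1,g)}\,.
\end{equation}
The $V_j$ are arbitrary even hermitian operators in the layers, with $\sup_j\|V_j\|<\infty$. The \emph{bond} $h$ is a fixed even hermitian operator on two sites, with no one-site part. It has \emph{full rank} if its coefficient matrix, in bases of the traceless operators at the two sites, is invertible. For spin $\frac12$ this means $h=-\sum J^{ab}\sigma^a\otimes\sigma^b$ with $\det J\neq0$. Our central result is the following.

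\begin{thm}[\bf One Temperature Suffices]\label{thm:main}
Let the Hamiltonians \eqref{eq:layered} be invariant under a reflection $\Theta$ that acts site by site, in the same way in every row. Assume one of the following.
\begin{itemize}
\item[(i)] The sites carry spins and $G$ is arbitrary. The bond has full rank, or it is a spin-$S$ Heisenberg bond $-\sum_a J^aS^a\otimes S^a$ with $J^1J^2J^3\neq0$.
\item[(ii)] Each site carries the same even number of Majoranas, $G$ is a point, and the bond has full rank.
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $J^0\geq0$.
\item[(b)] $\rho_{\beta H^N}$ is reflection positive for all $\beta>0$ and all $N$.
\item[(c)] For one $\beta>0$, $\rho_{\beta H^N}$ is reflection positive for infinitely many $N$.
\item[(d)] For one $\beta>0$, some weak-$*$ limit point of $\rho_{\beta H^N}$ is reflection positive.
\end{itemize}
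\end{thm}

The implications (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a) are the new ones. They show, for example, that an arbitrarily weak ferromagnetic coupling $S^3S^3$ destroys reflection positivity of the infinite XY chain at every positive temperature.

Our second result holds for arbitrary couplings in any geometry, and $H_0$ need not be hermitian. It shows that no condition on $H_0$ weaker than $J^0\geq0$ can guarantee reflection positivity at any temperature.

\begin{thm}[\bf Arbitrary Couplings]\label{thm:finite}
Suppose that the $B_b$ are supported in $\Gamma\subset\Lambda_+$, with $2|\Gamma|\leq|\Lambda_+|$. Then $J^0\geq0$ if and only if, for every even hermitian $H_+$, there is at least one $\beta>0$ for which $\omega_{\beta H}$ is reflection positive.
\end{thm}

One would like to have Theorem \ref{thm:main} for equilibrium states on all of $\Z^d$. We do not prove this. The length at which reflection positivity fails depends on $G$, because we use locality of complex-time evolution, which can fail in higher dimensions \cite{Bou15}. On $\Z^d$ we obtain the result only for weakly coupled rows. Some bonds of lower rank, such as the quantum rotator, also remain open.

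In \S\ref{sec:form} we express the reflection form through time-ordered words, and in \S\ref{sec:finite} we prove Theorem \ref{thm:finite}. In \S\ref{sec:bonds} we isolate the property of the bond that we need. We prove Theorem \ref{thm:main} in \S\ref{sec:long}, and give examples in \S\ref{sec:examples}.

Reflection positivity originates in \cite{OS73}. Sufficient conditions for spins go back to \cite{DLS78,FILS78}, and for Majoranas to \cite{JP15}; see \cite{BU22} for a survey. The characterization in \cite{JJ16} was extended to parafermions and to general graded algebras in \cite{JL17,JJ17}. There, too, necessity uses arbitrarily small $\beta$. The relation to completely positive maps is developed in \cite{ZL25}. The closest negative result is due to Speer \cite{Spe85}, who considered the ferromagnet and the smaller algebra generated by the third spin components. He disproved reflection positivity at high temperature, and for the isotropic chain below a temperature depending on the length. The oscillating correlations found in \cite{FKM99} indicate failure for the XXZ chain in a window of temperatures.

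Our proof uses several known ideas. Lemma \ref{lem:araki} is Araki's estimate \cite{Ara69}. Lemma \ref{lem:front} adapts the Wiman--Valiron principle that an entire function resembles an exponential near a point of maximum modulus \cite{Hay74}. Following the longest terms of iterated commutators is familiar from the study of local conserved quantities \cite{Shi19}. Condition (N3) below is a relative of injectivity for matrix product states \cite{FNW92}.

\section{The Reflection Form}\label{sec:form}

In this section we write the reflection form in terms of data on one side of the plane. Fix $\beta>0$, and rescale the $B_b$ so that $\|J^0\|\leq1$. Set $B_b(z)=e^{zH_+}B_be^{-zH_+}$. For $\bb=(b_1,\dots,b_k)$ and $\bt$ in the simplex $\Delta_k=\{0<t_1<\dots<t_k<\beta\}$, define the \emph{word}
\[
K_\bb(\bt)=B_{b_1}(-t_1)\cdots B_{b_k}(-t_k)\,.
\]
The empty word is $I$. On the Hilbert space $\cF=\bigoplus_{k\geq0}L^2(\Delta_k,(\C^m)^{\otimes k})$, consider the bounded hermitian form
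\[
Q(F)=\sum_{k\geq0}\int_{\Delta_k}\lra{F^{(k)}(\bt),(J^0)^{\otimes k}F^{(k)}(\bt)}\,d\bt\,.
\]
Since $\Delta_k$ has volume $\beta^k/k!$, a bound $|F_\bb(\bt)|\leq M^k$ ensures that $F\in\cF$. A linear functional $\ell$ on $\A_+$ therefore defines a vector $F^\ell\in\cF$ by $F^\ell_\bb(\bt)=\ell(K_\bb(\bt))$.

\begin{prop}[\bf Word Expansion]\label{prop:words}
For $A\in\A_+$, let $\ell(X)=\Tr(AXe^{-\beta H_+})$. Then
\begin{equation}\label{eq:words}
\omega_{\beta H}(\Theta(A)\circ A)=Q(F^\ell)\,.
\end{equation}
Hence $\omega_{\beta H}$ is reflection positive if and only if $Q(F^\ell)\geq0$ for every functional $\ell$ on $\A_+$.
\end{prop}

\begin{proof}
For real $t$, let $W(t)=\sum_{b,c} J^0_{bc}\,\Theta(B_b(t))\circ B_c(t)$. The Dyson series reads
\[
e^{-\beta H}=\sum_{k\geq0}\int_{\Delta_k}W(-t_1)\cdots W(-t_k)\,d\bt\ \,\Theta(e^{-\beta H_+})\,e^{-\beta H_+}\,.
\]
If $X_j,X_j'\in\A_+$ are homogeneous, with $|X_j|=|X_j'|$ for $j\geq1$, then
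\[
\Tr\big((\Theta(X_0)\circ X_0')\cdots(\Theta(X_r)\circ X_r')\big)=\overline{\Tr(X_0\cdots X_r)}\,\Tr(X_0'\cdots X_r')\,.
\]
For Majoranas this is \cite[Lemma 3.6]{JJ16}, and for spins it is factorization of the trace. Applying it to each term gives \eqref{eq:words}. As the trace pairing is nondegenerate, every $\ell$ arises from some $A$.
\end{proof}

In particular, $J^0\geq0$ implies reflection positivity for every $\beta$ and every $H_+$. This recovers the sufficiency proved in \cite{JJ16}.

\section{Necessary and Sufficient Conditions on a Finite Lattice}\label{sec:finite}

Here we choose $H_+$ so that the sign of $J^0$ remains visible at all temperatures.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $\lra{x,J^0x}<0$ for some $x\in\C^m$. Pair each $j\in\Gamma$ with its own site $j'\in\Lambda_+\setminus\Gamma$. These pairs generate a full matrix algebra, acting on a space $\mathcal H$. There is a unit vector $\eta_0\in\mathcal H$, with even projection $P$, that gives the tracial state on the algebra of $\Gamma$. For Majoranas take $P=\prod_{j\in\Gamma}\frac12(I+ic_jc_{j'})$, and for spins take a maximally entangled vector. The vectors $B_b\eta_0$ are linearly independent and orthogonal to $\eta_0$. So there is $\eta\perp\eta_0$ with $\lra{\eta,B_b\eta_0}=x_b$ for all $b$.

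Let $H_+=\lambda(I-P)$ and $A=|\eta_0\rangle\langle\eta|$. On $\overline{\mathcal H}\otimes\mathcal H$ define
\[
\widehat W=\sum_{b,c} J^0_{bc}\,\overline{B_b}\otimes B_c\,,\qquad
\Psi(t)=e^{-t(\overline{H_+}\otimes I+I\otimes H_+-\widehat W)}\,\Psi_0\,,\qquad \Psi_0=\overline{\eta_0}\otimes\eta_0\,.
\]
Expand $\Psi$ in its Dyson series and compare with \eqref{eq:words}. This shows that $\omega_{tH}(\Theta(A)\circ A)$ is a positive multiple of $u(t)=\lra{\overline\eta\otimes\eta,\Psi(t)}$. It shows in the same way that $a(t)=\lra{\Psi_0,\Psi(t)}$ is real.

Write $\Psi=a\Psi_0+\Psi^\perp$ and $w=\|\widehat W\|$. As $\lra{\Psi_0,\widehat W\Psi_0}=0$, one has
\[
|\dot a|\leq w\|\Psi^\perp\|\,,\qquad \tfrac12\tfrac{d}{dt}\|\Psi^\perp\|^2\leq-(\lambda-w)\|\Psi^\perp\|^2+w|a|\,\|\Psi^\perp\|\,.
\]
Take $\lambda\geq4w$, and set $\epsilon=2w/\lambda$ and $f=\epsilon^2a^2-\|\Psi^\perp\|^2$. Then $f(0)>0$. At a zero of $f$ one has $a\neq0$, since $\Psi\neq0$, and
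\[
\tfrac12\dot f\geq\epsilon w a^2(1-\epsilon-\epsilon^2)>0\,.
\]
Hence $f$ has no first zero. Thus $a>0$ and $\|\Psi^\perp\|\leq\epsilon a$ for all $t\geq0$. It follows that
\[
\dot u+2\lambda u=\lra{x,J^0x}\,a+\lra{\overline\eta\otimes\eta,\widehat W\Psi^\perp}\leq\big(\lra{x,J^0x}+\epsilon w\|\eta\|^2\big)\,a\,.
\]
For large $\lambda$ the right side is negative for all $t$. Since $u(0)=0$, we get $u(\beta)<0$ for every $\beta>0$. The converse follows from Proposition \ref{prop:words}.
\end{proof}

\section{Nondegenerate Bonds}\label{sec:bonds}

In Theorem \ref{thm:main} we cannot choose $H_+$. Instead we use the way in which the bond passes an operator from one site to the next.

\subsection{The Bond Matrix}

Let $q\geq2$. Write a bond on $M_q(\C)\otimes M_q(\C)$ as $h=-\sum_{c=1}^mB'_c\otimes B_c$, where $(B_c)$ and $(B'_c)$ are linearly independent families of traceless hermitian matrices. Define the \emph{bond matrix} $\cL\in M_m(M_q(\C))$ by $\cL_{bc}=[B_b,B'_c]$. Then
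\begin{equation}\label{eq:lax}
[h,B_b\otimes I]=\sum_c\cL_{bc}\otimes B_c\,.
\end{equation}
Let $\cS\subset M_m(\C)$ be the space of matrices $(f(\cL_{bc}))$, where $f$ runs over the linear functionals on $M_q(\C)$. Let $\cS^p$ be the span of the products of $p$ such matrices.

\begin{defini}
The bond is \emph{nondegenerate} if:
\begin{itemize}
\item[(N1)] The $B_b$ generate $M_q(\C)$.
\item[(N2)] The matrix $\cL$ is invertible.
\item[(N3)] For some $p$, one has $\cS^py=\C^m$ for every nonzero $y\in\C^m$.
\end{itemize}
\end{defini}

The transposed matrix $(\cL_{cb})$ equals $-\cL^*$, so it is then invertible as well.

\begin{prop}\label{prop:fullrank}
Every bond of full rank is nondegenerate.
\end{prop}

\begin{proof}
Both families are bases of $\mathfrak g=\mathfrak{sl}_q(\C)$, so (N1) holds.

(N2): Suppose that $w_c\in\C^q$ satisfy $\sum_c[B_b,B'_c]w_c=0$ for all $b$. Set $B'_0=I$ and $w_0=-\sum_{c\geq1}B'_cw_c$. Then $\sum_{c\geq0}B'_cAw_c=0$ for every matrix $A$. Taking $A$ of rank one gives $\sum_{c\geq0}\lra{\eta,w_c}B'_c=0$ for all $\eta$. So all $w_c$ vanish.

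(N3): For a subspace $U\subset\C^m$, let $\mathfrak w=\{\sum_c y_cB'_c:y\in U\}$, and let $\mathfrak z$ be its centralizer in $\mathfrak g$. A vector $\alpha$ annihilates $\cS U$ exactly when $\sum_b\alpha_bB_b\in\mathfrak z$. Thus $\dim\cS U=\dim\mathfrak z^\perp$, where we use the Hilbert--Schmidt inner product on $\mathfrak g$. If $\mathfrak w=\mathfrak g$, this equals $m$. It therefore suffices to prove $\dim\mathfrak w<\dim\mathfrak z^\perp$ for $0\neq\mathfrak w\neq\mathfrak g$, as (N3) then holds with $p=m$.

For subspaces $\mathfrak a,\mathfrak b\subset\mathfrak g$, let $n(\mathfrak a,\mathfrak b)$ be the sum of $\|[X,Y]\|_2^2$ over orthonormal bases of $\mathfrak a$ and $\mathfrak b$. One has $n(\mathfrak a,\mathfrak g)=2q\dim\mathfrak a$. Hence
\[
2q\dim\mathfrak w=n(\mathfrak w,\mathfrak z^\perp)=2q\dim\mathfrak z^\perp-n(\mathfrak w^\perp,\mathfrak z^\perp)\,.
\]
Suppose that the two dimensions are equal. Then $[\mathfrak w^\perp,\mathfrak z^\perp]=0$. By cyclicity of the trace, $[\mathfrak w,\mathfrak w^\perp]$ has zero trace pairing with both $\mathfrak z$ and $\mathfrak z^\perp$, so it vanishes. Thus $\mathfrak w^\perp\subset\mathfrak z$, and the two are equal by dimension. Then $\mathfrak z$ is a nonzero proper ideal of the simple Lie algebra $\mathfrak g$, which is impossible.
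\end{proof}

\begin{prop}\label{prop:heis}
The spin-$S$ Heisenberg bond with $J^1J^2J^3\neq0$ is nondegenerate.
\end{prop}

\begin{proof}
Take $B_b=S^b$ and $B'_c=J^cS^c$, and let $J=\diag(J^1,J^2,J^3)$. Irreducibility of the spin representation gives (N1). If $T^d$ are the spin-one matrices, then $\cL=-(\sum_dT^d\otimes S^d)J$. By addition of angular momenta, the eigenvalues of $\sum_dT^d\otimes S^d$ lie in $\{S,-1,-S-1\}$. This gives (N2). Finally, $\cS y=\{v\times Jy:v\in\C^3\}$ is the plane annihilated by $Jy$. Two independent vectors give different planes, so (N3) holds with $p=2$.
\end{proof}

\subsection{Mapping Majoranas to Spins}\label{sec:JW}

The right side of \eqref{eq:words} involves only $J^0$, the algebra $\A_+$, and its elements $H_+$ and $B_b$. So we may replace $\A_+$ by any $*$-isomorphic algebra.

In case (ii) of Theorem \ref{thm:main}, the algebra of one site is $M_q(\C)$, with a parity operator $\Pi$. The Jordan--Wigner map sends a Majorana $c$ at site $j\geq1$ to $\Pi^{\otimes(j-1)}\otimes c$. It identifies $\A_+$ with the algebra of a spin chain, and does not change operators at the first site or even operators at any one site. A product of monomials $C,C'$ of equal degree at adjacent sites becomes $C\Pi^{|C|}\otimes C'$. The map $C\mapsto C\Pi^{|C|}$ permutes the traceless monomials up to phases. Hence a Majorana bond of full rank becomes a spin bond of full rank. We take the $B_b$ to be hermitian multiples of the monomials. From now on, the proof for Majoranas is the same as for spins.

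\section{Necessary and Sufficient Conditions on Long Lattices}\label{sec:long}

Let $\A_{[j,n]}$ be the algebra of the layers $j,\dots,n$, and let $\A_+$ now be the norm closure of $\bigcup_n\A_{[1,n]}$. Elements of this union are called local. We use the letters $B_b$ and $\cL$ for a whole layer, so the index $b$ includes a row. Then $\cL$ is block diagonal, with one block for each row. Both \eqref{eq:lax} and the conditions (N1) and (N2) carry over to layers. We write $B_{b,j}$ and $\cL_j$ for the copies in layer $j$, with $B_b=B_{b,1}$, and $h_j$ for the sum of the bonds between layers $j$ and $j+1$. Thus
\[
H^N_+=\sum_{j=1}^NV_j+\sum_{j=1}^{N-1}h_j\,,\qquad H^N=\Theta(H_+^N)+H_0+H_+^N\,.
\]

\begin{thm}[\bf Failure of Reflection Positivity]\label{thm:fail}
Let the bond be nondegenerate and let $H_0$ be hermitian. Suppose that for each row, the corresponding diagonal block of $J^0$ has a negative eigenvalue. Then for every $\beta>0$:
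\begin{itemize}
\item[(a)] For all sufficiently large $N$, the state $\rho_{\beta H^N}$ is not reflection positive.
\item[(b)] No weak-$*$ limit point of these states is reflection positive.
\end{itemize}
\end{thm}

Theorem \ref{thm:main} follows from this, Proposition \ref{prop:words} and \S\ref{sec:bonds}. Indeed, there $J^0$ is a direct sum of equal blocks.

The idea is to test words by their commutator with an operator $L$ layers away. After a suitable shift in complex time, this commutator sees only a first letter with $t_1$ of order $1/L$. We then use the bond matrix to select the index of that letter along a negative direction of $J^0$. Four lemmas carry out these steps.

Throughout, $M\geq1$ denotes a constant that may grow from line to line. It may depend on $\beta$, $h$, $J^0$, $|G|$ and $\sup_j\|V_j\|$, but not on the integers $k,n,L,N,R$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$ with $n$ and $R$ fixed.

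\subsection{Complex-Time Evolution}

Let $\tau^N_z(X)=e^{zH^N_+}Xe^{-zH^N_+}$ and $\kappa=2(\|h_1\|+\sup_j\|V_j\|)$. For $X\in\A_{[1,n]}$, set
\[
X_0(z)=\tau^n_z(X)\,,\qquad X_k(z)=\tau_z^{n+k}(X)-\tau_z^{n+k-1}(X)\in\A_{[1,n+k]}\,.
\]

\begin{lem}[\bf Araki's Estimate]\label{lem:araki}
For all $z\in\C$ and $k\geq0$,
\begin{equation}\label{eq:araki}
\|X_k(z)\|\leq\frac{(\kappa|z|)^k}{k!}\,e^{\kappa(n+k)|\re z|}\,\|X\|\,.
\end{equation}
\end{lem}

\begin{proof}
As $H_+^N$ is hermitian, $\|\tau^N_z\|\leq e^{\kappa N|\re z|}$. This settles $k=0$. Operators in $\A_{[1,n+k-2]}$ commute with $h_{n+k-1}$, so Duhamel's formula gives
\[
X_k(z)=\int_0^z\tau^{n+k}_{z-w}\big([h_{n+k-1},X_{k-1}(w)]\big)\,dw\,.
\]
Integrate along the straight segment and use induction.
\end{proof}

Thus $\tau_z(X)=\lim_N\tau^N_z(X)$ exists for local $X$. It is entire in $z$ and multiplicative in $X$. For imaginary $z$ it extends to a $*$-automorphism of $\A_+$. Its derivative is $\tau_z(\partial X)$, where $\partial X=\lim_N[H^N_+,X]$. From now on $B_b(z)=\tau_z(B_b)$.

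For $z,w$ in a fixed compact set, $X\in\A_{[1,n]}$, and $A\in\A_{[1,1]}$, we have
\begin{equation}\label{eq:tails}
\|\tau_z(X)\|\leq M^n\|X\|\,,\qquad \|\tau_{z+w}(A)-\tau_z(\tau^R_w(A))\|\leq\frac{M^R}{R!}\,\|A\|\,.
\end{equation}
The first bound is the sum of \eqref{eq:araki} over $k$, and it also holds for $\tau_z^N$ with $N\geq n$. For the second, let $N\to\infty$ in $\tau^N_{z+w}(A)=\sum_{k<N}\tau^N_z(A_k(w))$, and estimate the terms with $k\geq R$.

Let $Y^n=\cL_1\cdots\cL_n$. This matrix, its transpose, and their inverses have norm at most $M^n$, since entries of different factors commute. By \eqref{eq:lax} and induction,
\begin{equation}\label{eq:longest}
\partial^nB_b-\sum_cY^n_{bc}\,B_{c,n+1}\in\A_{[1,n]}\,.
\end{equation}

\subsection{A Distant Commutator}

Fix a hermitian operator $E$ on one layer that fails to commute with some $B_c$. Let $E_L$ be a positive multiple of its copy in layer $L+1$. Define linear maps $D(z)\colon\A_{[1,1]}\to\A_+$ by
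\[
D(z)A=[E_L,\tau_z(A)]\,.
\]

\begin{lem}[\bf Exponential Profile]\label{lem:front}
There is $\gamma>0$ with the following property. For large $L$, one can choose the multiple in $E_L$, a point $z_L$ with $|z_L|\leq M$, and $\nu\in\C$ with $\gamma L\leq\re\nu\leq|\nu|\leq ML$, so that $\|D(z_L)\|=1$ and, for $0\leq t\leq\beta$,
\begin{align}
\|D(z_L-t)\|&\leq e^{-\gamma Lt}\,,\label{eq:decay}\\
\|D(z_L-t)-e^{-\nu t}D(z_L)\|&\leq ML^{1/2}\,t\,e^{-\gamma Lt}\,.\label{eq:profile}
\end{align}
Furthermore, the derivatives satisfy $\nu^{-n}D^{(n)}(z_L)=D(z_L)+o(1)$ for each fixed $n$.
\end{lem}

\begin{proof}
Start with the multiple $1$. Write $z=s+iu$, and let $T=2\beta$. We first show that
\begin{equation}\label{eq:twosided}
\|D^{(L)}(0)\|\geq M^{-L}\,,\qquad\text{and}\qquad \|D(z)\|\leq\frac{M^L|z|^L}{L!}\quad\text{for }|s|\leq2T\,.
\end{equation}
By \eqref{eq:longest}, $D^{(L)}(0)B_b=\sum_cY^L_{bc}[E_L,B_{c,L+1}]$. Inverting $Y^L$ gives the lower bound. Since $E_L$ commutes with $A_k(z)$ for $k<L$, Lemma \ref{lem:araki} gives $\|D(z)\|\leq M^L|z|^Le^{M|z|}/L!$ in the strip. This proves the upper bound for $|z|\leq L$. For $|z|\geq L$, use $\|\tau_z(A)\|=\|\tau_s(A)\|\leq M\|A\|$ and $|z|^L\geq L!$.

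Consequently the function
\[
\widehat D(z)=L!\,z^{-L}\,(9T^2-z^2)^{-L/4}\,D(z)
\]
is holomorphic for $|s|<3T$. It satisfies $\|\widehat D(0)\|\geq M^{-L}$, and $\|\widehat D(z)\|\leq M^L(1+|u|)^{-L/2}$ for $|s|\leq2T$. Fix a smooth even function $w$ on $(-2T,2T)$ that vanishes on $[-T,T]$, is nondecreasing for $s\geq0$, and tends to infinity as $s\to2T$. Then $\|\widehat D(z)\|e^{-Lw(s)}$ attains its maximum, at a point $z_L$. The two bounds on $\widehat D$ confine $z_L$ to a compact subset of $\{|s|<2T\}$ that is independent of $L$. By the maximum principle for $\widehat D$ on $\{|s|\leq T\}$, we may take $|\re z_L|\geq T$. Since $(D(z)A)^*=-D(-\bar z)A^*$, we may take $\re z_L\geq T$.

Rescale $E_L$ so that $\|D(z_L)\|=1$. For $|s|<2T$ and $z\neq0$, we then have
\begin{equation}\label{eq:majorant}
\|D(z)\|\leq e^{L(\Phi(z)-\Phi(z_L))}\,,\qquad \Phi(z)=\log|z|+\tfrac14\log|9T^2-z^2|+w(s)\,.
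\end{equation}
For $0<s<2T$,
\[
\partial_s\Phi\geq\frac{s}{|z|^2}-\frac s2\,\frac{9T^2-|z|^2}{|9T^2-z^2|^2}>0\,.
\]
The last inequality is clear if $|z|\geq3T$. If $|z|<3T$, then $|9T^2-z^2|$ is at least $9T^2-|z|^2$ and at least $5T^2$, so the middle expression is at least $s/(9T^2)-s/(10T^2)$. The segments $z_L-[0,\beta]$ lie in a fixed compact subset of $\{0<s<2T\}$. Thus $\partial_s\Phi\geq\gamma>0$ on them, which proves \eqref{eq:decay}.

Set $\nu=L(\partial_s\Phi-i\partial_u\Phi)(z_L)$. By \eqref{eq:majorant} and Taylor's theorem, the holomorphic function $g(v)=e^{-\nu v}D(z_L+v)$ is bounded by $M$ for $|v|\leq L^{-1/2}$. Hence $\|g(v)-g(0)\|\leq ML^{1/2}|v|$ on this disc, and $g^{(n)}(0)=O(L^{n/2})$. The first estimate gives \eqref{eq:profile} for $t\leq L^{-1/2}$, and \eqref{eq:decay} gives it for larger $t$. The second estimate and the Leibniz rule give the statement on derivatives.
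\end{proof}

For local $X$, write $\widetilde X=\tau_{z_L}(X)$ and $\delta X=[E_L,\widetilde X]$. Then $\delta(XX')=(\delta X)\widetilde{X'}+\widetilde X\,\delta X'$. Define
\[
\xi^n_c=\nu^{-n}\,\delta B_{c,n+1}\,,\qquad\text{so that}\quad \xi^0_b=D(z_L)B_b\,.
\]

\begin{lem}\label{lem:transport}
For fixed $n\geq1$ and $X\in\A_{[1,n]}$,
\begin{equation}\label{eq:transport}
\xi^0_b=\sum_c\widetilde{Y^n_{bc}}\,\xi^n_c+o(1)\,,\qquad [\widetilde X,\xi^n_c]=o(1)\,.
\end{equation}
Moreover $\max_c\|\xi^n_c\|\geq M^{-n}$ for large $L$.
\end{lem}

\begin{proof}
We show along the way, by induction, that $\delta$ has norm $O(L^{n-1})$ on $\A_{[1,n]}$. For $n=1$ this is $\|D(z_L)\|=1$. Assume it for $n$, and apply $\nu^{-n}\delta$ to \eqref{eq:longest}. By Lemma \ref{lem:front},
\[
\nu^{-n}\delta(\partial^nB_b)=\nu^{-n}D^{(n)}(z_L)B_b=\xi^0_b+o(1)\,.
\]
The terms in which $\delta$ acts on $\A_{[1,n]}$ are $O(L^{-1})$. This gives the first relation in \eqref{eq:transport}. As $Y^n$ is invertible and $\tau_{z_L}$ is multiplicative, it follows that $\xi^n_c=O(1)$. By (N1), $\delta$ has norm $O(L^n)$ on layer $n+1$, which completes the induction.

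For the second relation, apply $\nu^{-n}\delta$ to $[X,B_{c,n+1}]=0$. Finally, (N1) gives $1=\|D(z_L)\|\leq M\max_b\|\xi^0_b\|$. Together with $\|\widetilde{Y^n_{bc}}\|\leq M^n$, this yields the lower bound.
\end{proof}

\subsection{Selecting a Negative Direction}

For each row, fix a unit vector $x\in\C^m$ supported in that row with $\lra{x,J^0x}<0$.

\begin{lem}[\bf Selection]\label{lem:select}
Let $\mu$ be a state on $\A_+$, and fix $R\geq1$. For large $L$, there is a functional $\varphi$ on $\A_+$ with $\|\varphi\|\leq M^R$ such that, for one of these vectors $x$,
\begin{equation}\label{eq:select}
\varphi(\xi^0_b\widetilde X)=x_b\,\mu(X)+o(1)\|X\|\qquad\text{for all $b$ and all }X\in\A_{[1,R]}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $n=R+p$, with $p$ as in (N3). Write $Y^n=Y^RY'$, where $Y'=\cL_{R+1}\cdots\cL_n$. By Lemma \ref{lem:transport}, there is a functional $\varphi_0$ of norm one for which the vector $y_c=\varphi_0(\xi^n_c)$ has a component of size at least $M^{-R}$. Let $g$ be the row of that component, and let $x$ be the vector chosen for that row.

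For every index $d$ in row $g$, there is a functional $\chi_d$ on $\A_{[R+1,n]}$ with
\[
\sum_c\chi_d(Y'_{d'c})\,y_c=\delta_{d'd}\quad\text{for all }d'\,,\qquad\|\chi_d\|\leq M^R\,.
\]
Indeed, (N3) provides such a functional on the sites of row $g$, for $d'$ in that row. Its norm is at most $M$ divided by the length of the part of $y$ in row $g$, by compactness of the unit sphere. Take its tensor product with the trace on the other rows. This annihilates the other blocks of $Y'$, whose entries are traceless.

Let $U$ be the inverse of the transpose of $Y^R$, so that $\sum_dU_{ad}Y^R_{bd}=\delta_{ab}I$. Define functionals on $\A_{[1,R]}$ by $\psi_d(X)=\sum_ax_a\,\mu(U_{ad}X)$. As $U$ is block diagonal, $\psi_d=0$ unless $d$ is in row $g$. The functional $\chi=\sum_d\psi_d\otimes\chi_d$ on $\A_{[1,n]}$ has norm at most $M^R$. For $X\in\A_{[1,R]}$ it satisfies
\begin{equation}\label{eq:chi}
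\sum_c\chi(Y^n_{bc}X)\,y_c=\sum_d\psi_d(Y^R_{bd}X)=x_b\,\mu(X)\,.
\end{equation}

Let $e_{ij}$ be matrix units of $\A_{[1,n]}$, and define
\[
\varphi(Z)=\sum_{i,j,l}\chi(e_{ij})\,\varphi_0\big(\widetilde{e_{li}}\,Z\,\widetilde{e_{jl}}\big)\,.
\]
There are at most $M^R$ terms, so $\|\varphi\|\leq M^R$ by \eqref{eq:tails}. For $X'\in\A_{[1,n]}$, one has $\sum_{i,j,l}\chi(e_{ij})\,e_{li}X'e_{jl}=\chi(X')I$. The second relation in \eqref{eq:transport} therefore gives
\[
\varphi(\widetilde{X'}\xi^n_c)=\chi(X')\,y_c+o(1)\|X'\|\,.
\]
By both relations in \eqref{eq:transport}, $\xi^0_b\widetilde X=\sum_c\widetilde{Y^n_{bc}X}\,\xi^n_c+o(1)\|X\|$. Now \eqref{eq:select} follows from \eqref{eq:chi}.
\end{proof}

\subsection{Failure of Reflection Positivity}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $\mu^N$ be the Gibbs state of $H^N_+$ at inverse temperature $\beta$, extended to $\A_+$ by the trace. Choose a subsequence along which $\mu^N$ has a weak-$*$ limit $\mu$. For part (b), choose it so that $\rho_{\beta H^N}$ also converges to the given limit point $\rho$.

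Words formed with $\tau^N$ converge in norm to words formed with $\tau$, and all of them are bounded by $M^k$. Hence Proposition \ref{prop:words} and dominated convergence give
\begin{equation}\label{eq:Qmu}
Q(F^\mu)=\lim\frac{\Tr(e^{-\beta H^N})}{\Tr(e^{-\beta H_+^N})^2}\geq e^{-\beta\|H_0\|}>0\,.
\end{equation}

Fix $R$, let $L$ be large, and take $\varphi$ and $x$ from Lemma \ref{lem:select}. Set $\lambda=2\re\nu$. Define $F,F'\in\cF$, both zero for $k=0$, by
\begin{align*}
F_\bb(\bt)&=\sqrt\lambda\ \varphi\big([E_L,\,B_{b_1}(z_L-t_1)\cdots B_{b_k}(z_L-t_k)]\big)\,,\\
F'_\bb(\bt)&=\sqrt\lambda\ e^{-\nu t_1}\,x_{b_1}\,\mu(K)\,,\qquad K=B_{b_2}(-t_2)\cdots B_{b_k}(-t_k)\,.
\end{align*}
Note that $\|F'\|\leq M$. We claim that
\begin{equation}\label{eq:close}
\limsup_{L\to\infty}\|F-F'\|\leq M^R/R!\,.
\end{equation}

Expand the commutator in $F$ by the Leibniz rule. By \eqref{eq:decay}, the terms in which it acts on a letter other than the first are bounded in total by $\sqrt\lambda\,M^{R+k}e^{-\gamma Lt_2}$. Since $0<t_1<t_2$, their squared norm in $\cF$ is at most
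\[
\lambda M^R\int_0^\infty t\,e^{-2\gamma Lt}\,dt=O(L^{-1})\,.
\]
The remaining term is $\sqrt\lambda\,\varphi\big((D(z_L-t_1)B_{b_1})\,\widehat K\big)$, with $\widehat K=B_{b_2}(z_L-t_2)\cdots B_{b_k}(z_L-t_k)$. By \eqref{eq:profile}, replacing $D(z_L-t_1)B_{b_1}$ with $e^{-\nu t_1}\xi^0_{b_1}$ makes an error of squared norm at most
\[
\lambda M^RL\int_0^\infty t^2e^{-2\gamma Lt}\,dt=O(L^{-1})\,.
\]
Let $K_R=\tau^R_{-t_2}(B_{b_2})\cdots\tau^R_{-t_k}(B_{b_k})\in\A_{[1,R]}$. Changing one factor at a time and using \eqref{eq:tails}, we find that $\|K-K_R\|$ and $\|\widehat K-\widetilde{K_R}\|$ are at most $M^{k+R}/R!$. Also $\|K_R\|\leq M^k$. Lemma \ref{lem:select}, applied to $X=K_R$, then gives
\[
|\varphi(\xi^0_{b_1}\widehat K)-x_{b_1}\mu(K)|\leq M^k\big(M^R/R!+o(1)\big)\,,
\]
uniformly in $k$, $\bb$ and $\bt$. As $\int_0^\infty\lambda e^{-\lambda t}dt=1$, this proves \eqref{eq:close}.

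Let $r(t)$ be the value of $Q$ on the restriction of $F^\mu$ to words whose times all exceed $t$. This function is continuous, and $r(0)=Q(F^\mu)$. As $\lambda\to\infty$ with $L$,
\[
Q(F')=\lra{x,J^0x}\int_0^\beta\lambda e^{-\lambda t}\,r(t)\,dt=\lra{x,J^0x}\,Q(F^\mu)+o(1)\,.
\]
By \eqref{eq:Qmu}, this is bounded above by a negative constant independent of $R$. Choose first $R$ and then $L$ large. Then \eqref{eq:close} yields
\begin{equation}\label{eq:negative}
Q(F)<0\,.
\end{equation}
We keep these values of $R$ and $L$ fixed.

(a): Consider the functional $\ell^N(X)=\sqrt\lambda\,\varphi([E_L,\tau^N_{z_L}(X)])$ on $\A_{[1,N]}$. Its values on the words formed with $\tau^N$ give a vector in $\cF$, which converges to $F$ as $N\to\infty$. So $Q$ is negative on this vector for all large $N$. Now apply Proposition \ref{prop:words}.

(b): For local $A$, taking the limit in \eqref{eq:words} gives
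\[
\rho(\Theta(A)\circ A)=Q(F^{\mu(A\,\cdot\,)})/Q(F^\mu)\,.
\]
By \eqref{eq:negative}, it suffices to show that $F$ lies in the closure of the linear space of the vectors $F^{\mu(A\,\cdot\,)}$. Let $\Psi\in\cF$ be orthogonal to this space. The series
\[
Z(z)=\sum_{k\geq0}\sum_\bb\int_{\Delta_k}\overline{\Psi_\bb(\bt)}\,B_{b_1}(z-t_1)\cdots B_{b_k}(z-t_k)\,d\bt
\]
converges in norm and defines an entire function. We have $\mu(AZ(0))=0$ for all local $A$, so $\mu(Z(0)^*Z(0))=0$. The state $\mu$ is a KMS state, being a limit of Gibbs states whose dynamics converge strongly. A KMS state on a simple $C^*$-algebra is faithful; see \cite[Proposition 5.3.25 and Corollary 5.3.9]{BR97} for these two facts. Hence $Z(0)=0$. For imaginary $z$ we get $Z(z)=\tau_z(Z(0))=0$, so $Z$ vanishes identically. Therefore
\[
\lra{\Psi,F}=\sqrt\lambda\,\varphi([E_L,Z(z_L)])=0\,,
\]
as required.
\end{proof}

\section{Examples of Spin Models}\label{sec:examples}

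\subsection{Heisenberg Models}

Consider \eqref{eq:layered} with the spin-$S$ bond $h=-\sum_aJ^aS^a\otimes S^a$, where $J^1J^2J^3\neq0$. The $V_j$ may contain fields and any couplings within the layers. For the standard reflection $\Theta(S^a_{j,g})=-S^a_{1-j,g}$, each block of $J^0$ is $-\diag(J^1,J^2,J^3)$. By Theorem \ref{thm:main}, reflection positivity at one temperature on long lattices is equivalent to $J^1,J^2,J^3<0$. When the product of the couplings is positive, changing the reflection does not help.

\begin{cor}[\bf Ferromagnetic Sign]
Suppose that $J^1J^2J^3>0$. Let $\Theta$ be any reflection that acts site by site and leaves the $H^N$ invariant. Then for every $\beta>0$, the conclusions of Theorem \ref{thm:fail} hold.
\end{cor}

\begin{proof}
The reflection fixes each bond across the plane. So in each row it maps the span of the $S^a$ at one end of that bond to their span at the other end, by a real matrix $O$. Since $\Theta$ is anti-linear, $-O$ preserves the commutation relations. Hence $\det O=-1$. Each block of $J^0$ then has determinant $-J^1J^2J^3<0$, so it has a negative eigenvalue.
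\end{proof}

\subsection{Boundary Conditions and Weakly Coupled Rows}

We use two standard facts. A spin chain with uniformly bounded nearest-neighbor interaction has a unique KMS state at each $\beta$ \cite{Ara75}. Limits of KMS states, for strongly convergent dynamics, are KMS states \cite[Proposition 5.3.25]{BR97}.

\begin{cor}
Consider a spin system satisfying the hypotheses of Theorem \ref{thm:fail}, and fix $\beta>0$.
\begin{itemize}
\item[(a)] Reflection positivity also fails for all large $N$ with periodic boundary conditions.
\item[(b)] Place copies of such a chain along the rows of $\Z^d$. Couple them by $\epsilon$ times a fixed bounded interaction of finite range. For sufficiently small $|\epsilon|$, no KMS state at inverse temperature $\beta$ is reflection positive.
\end{itemize}
\end{cor}

\begin{proof}
Reflection positivity passes to weak-$*$ limits. In (a), the periodic states converge to the unique KMS state, which is not reflection positive by Theorem \ref{thm:fail}(b). In (b), a limit of reflection positive KMS states as $\epsilon\to0$ would restrict on one row to a reflection positive KMS state of the chain. This is again impossible.
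\end{proof}

\subsection{Two Counterexamples}\label{sec:sharp}

First, no fixed length suffices in Theorem \ref{thm:main}.

\begin{prop}[\bf Fixed Length]
Consider the spin-$\frac12$ chain with $V_j=0$, couplings $(J^1,J^2,J^3)=(-1,-1,\Delta)$, and the standard reflection. For every $N$ and $\beta>0$, the state $\rho_{\beta H^N}$ is reflection positive for all sufficiently small $\Delta>0$, although $J^0=\diag(1,1,-\Delta)$.
\end{prop}

\begin{proof}
By continuity, it suffices to show that the reflection form is positive definite at $\Delta=0$. There $Q(F^\ell)=0$ implies that $\ell$ vanishes on all words in $S^1_1$ and $S^2_1$. By analyticity in the times, $\ell$ vanishes on the smallest unital algebra that contains these two operators and is invariant under commutation with $H^N_+$. This algebra contains the first site. If it contains the first $n<N$ sites, then the commutators of $H^N_+$ with $S^1_n$ and $S^2_n$ show that it contains $S^3_nS^2_{n+1}$ and $S^3_nS^1_{n+1}$. It then contains site $n+1$ as well. Hence $\ell=0$.
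\end{proof}

Second, some hypothesis on the bond is necessary.

\begin{prop}[\bf A Classical Chain]
There is a nearest-neighbor spin-$1$ chain with indefinite $J^0$ that is reflection positive at $\beta=1$ for every length.
\end{prop}

\begin{proof}
Let $\Theta$ be the mirror map composed with complex conjugation in the eigenbasis of $S^3$. Between neighbors take the interaction
\[
-\log\big(I+\tfrac12S^3\otimes S^3\big)=-\tfrac12\log3\;S^3\otimes S^3+\tfrac12\log\tfrac43\;(S^3)^2\otimes(S^3)^2\,.
\]
With $B_1=S^3$ and $B_2=(S^3)^2-\frac23$, we get $J^0=\frac12\diag(\log3,-\log\frac43)$. All terms of the Hamiltonian commute, so
\[
e^{-H}=\Theta(X)X+\tfrac12\,\Theta(XS^3_1)\,XS^3_1
\]
for some $X\in\A_+$. Thus $\omega_H(\Theta(A)A)=|\Tr(AX)|^2+\frac12|\Tr(AXS^3_1)|^2\geq0$.
\end{proof}

\end{document}
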